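\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ud}{\overline{d}}

\title{On the density of a random sum-free set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cameron asked whether a random sum-free set of positive integers almost surely has a density, and whether its density spectrum is discrete above $1/6$. We answer the first question in the negative and the second in the affirmative, and we determine the spectrum.
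\end{abstract}

\section{Introduction}

A \emph{Schur triple} in an abelian group is a triple $(a,b,c)$ with $a+b=c$, where $a=b$ is allowed. A set containing no Schur triple is called \emph{sum-free}. We write $\N=\{1,2,\dots\}$, $[N]=\{1,\dots,N\}$ and $\Z_q=\Z/q\Z$, and $\log$ is to base $2$. For $T\subseteq\Z_q$, let $\Lambda(T)$ be the set of positive integers whose residue lies in $T$.

\subsection{Random sum-free sets}

In 1985, Cameron \cite{Cam85} introduced a probability measure on the sum-free subsets of $\N$. One visits the integers in order, and tosses a coin for each one that can still be added.

\begin{definition}
Let $(\xi_x)_{x\in\N}$ be independent and uniform in $\{0,1\}$. The \emph{random sum-free set} $A$ is defined recursively by the rule that $x\in A$ if and only if $\xi_x=1$ and $x\notin A+A$.
\end{definition}

This process obeys no zero--one law. For instance, $A$ consists entirely of odd numbers with probability about $0.218$. More generally, call a sum-free set $T\subseteq\Z_q$ \emph{complete} if $T+T=\Z_q\setminus T$.

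\begin{theorem}[\cite{Cam87a}]\label{cameron}
If $T\subseteq\Z_q$ is a complete sum-free set, then $A\subseteq\Lambda(T)$ with positive probability. On this event, $A$ almost surely has density $|T|/(2q)$.
\end{theorem}

Calkin \cite{Cal} generalised this by giving criteria, in terms of the representation function of a sum-free set, for it to contain $A$ with positive probability. Calkin and Cameron \cite{CC} showed that finitely many exceptions can be tolerated. For example, with positive probability $2$ is the only even element of $A$.

\subsection{The density spectrum}

Write $\ud(A)$ for the upper density of $A$, and $d(A)$ for its density when this exists.

\begin{definition}
The \emph{density spectrum} is the set of $\delta$ such that, for every $\varepsilon>0$, with positive probability $d(A)$ exists and $|d(A)-\delta|<\varepsilon$.
\end{definition}

The set $\{k+1,\dots,2k+1\}$ is sum-free and complete in $\Z_{3k+2}$. So, by Theorem \ref{cameron}, the spectrum contains the numbers $\frac{k+1}{6k+4}=\frac14,\frac15,\frac3{16},\frac2{11},\dots$, which decrease to $\frac16$. The following questions grew out of Cameron's work in the 1980s \cite{Cam87a,Cam87b}; see also his lecture \cite{CamTalk}.

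\begin{question}[Cameron]\label{question}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Does $A$ have a density almost surely?
\item Is the density spectrum discrete above $\frac16$?
\item What happens below $\frac16$? Does the distribution of the density have a continuous part?
\end{enumerate}
\end{question}

As far as we know, all three have remained open. The closest deterministic result is due to \L uczak and Schoen \cite{LS}: a sum-free set of upper density greater than $\frac13$ lies in a periodic sum-free set. It does not apply to $A$, whose upper density is almost surely at most $\frac14$.

Our main result is that the answer to (i) is no. Recall that the \emph{logarithmic density} of $A$ is the limit of $\frac1{\ln N}\sum_{a\in A\cap[N]}\frac1a$. If $d(A)$ exists, then this limit exists and equals $d(A)$.

\begin{theorem}\label{main}
With positive probability, $A$ has no density, and not even a logarithmic density.
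\end{theorem}

Such behaviour is confined to sparse sets. The next theorem assumes only a bound on the upper density, and it settles (ii).

\begin{theorem}\label{above}
Almost surely, either $\ud(A)\le\frac16$, or there are $k\ge0$ and a complete sum-free set $T\subseteq\Z_{3k+2}$ of size $k+1$ such that $A\subseteq\Lambda(T)$ and $d(A)=\frac{k+1}{6k+4}$.
\end{theorem}

\noindent We also find the rest of the spectrum. Call $\delta$ an \emph{atom} if $\Prob(d(A)=\delta)>0$.

\begin{prop}\label{spectrum}
The density spectrum is $[0,\frac16]\cup\{\frac{k+1}{6k+4}:k\ge0\}$, and every point of it is an atom or a limit of atoms.
\end{prop}

\noindent This answers (iii) only in part. We do not decide whether the distribution also has a non-atomic component.

\subsection{Proof strategy and organisation}

Our approach has some features in common with Ghosal's count \cite{Gho} of the sum-free subsets of $[n]^2$. He cuts the grid into one-dimensional fibres, groups them into Schur triples, and carries each triple to a fixed model by a \emph{Schur embedding}. He follows the interaction between triples through a \emph{height profile}, using the fact that each point ruled out by a sumset costs a factor of two. Reduction modulo $\ell$ also makes $\N$ into a grid, whose fibres are the residue classes. For Theorem \ref{main} we choose a model first, embed it, and show that its height profile never settles down.

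In Section \ref{secabove}, we prove Theorem \ref{above}. A stability result places almost all of $A$ in a few fibres, and we then show that a single stray element would be too expensive. This two-step pattern is the one used in \cite[Section 2]{Gho} and earlier in \cite{GR}.

In Section \ref{secmain}, we split Theorem \ref{main} into Propositions \ref{embed} and \ref{profile}. The first shows that essentially any finite configuration of Schur triples can be made to run inside the random sum-free set, undisturbed by the other fibres. The second analyses three triples arranged in a cycle, so that each of three fibres suppresses the next. The mechanism resembles the cyclic competition model of May and Leonard \cite{ML}, in which three species take ever longer turns at being dominant. Proposition \ref{spectrum} is proved along the way.

\section{Typical structure above density $1/6$}\label{secabove}

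The aim of this section is Theorem \ref{above}. We work mostly with the set
\[
B=\N\setminus(A+A)
\]
of \emph{available} integers. Whether $x\in B$ is determined by $\xi_1,\dots,\xi_{x-1}$, and $A=\{x\in B:\xi_x=1\}$.

\subsection{Available integers}

We need two properties: $A$ looks like a random half of $B$, and the elements of $A$ are rarely differences of elements of $B$.

\begin{lemma}\label{typical}
The following hold almost surely.
\begin{enumerate}[label=(\roman*)]
\item $\displaystyle\sup_{\theta}\Big|\sum_{x\le N}\big(1_A(x)-\tfrac121_B(x)\big)e^{2\pi i\theta x}\Big|=o(N)$. In particular, $\ud(B)=2\ud(A)$.
\item For every finite $F\subseteq A$, we have $\displaystyle\limsup_{N\to\infty}\frac1N\sum_{a\in F}|B\cap(B+a)\cap[N]|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $\theta$, the sum in (i) is a martingale with increments $1_B(x)(\xi_x-\frac12)e^{2\pi i\theta x}$. By Azuma's inequality, its modulus exceeds $N^{2/3}$ with probability $\exp(-\Omega(N^{1/3}))$. Its derivative in $\theta$ is $O(N^2)$, so it suffices to consider $N^2$ equally spaced values of $\theta$. The Borel--Cantelli lemma now gives (i).

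For (ii), fix any non-empty finite $F\subseteq\N$ and let $h=\max F$. For $y>h$, put $W_y=|B\cap(y-F)|$ if $A\cap(y-F)=\emptyset$, and $W_y=0$ otherwise. If $W_y\ge j$, then the first $j$ available points of $y-F$ all had coin $0$. Given $\xi_1,\dots,\xi_{y-h-1}$, this has probability at most $2^{-j}$, so the conditional expectation of $W_y$ is at most $1$. The variables $W_y$ are bounded, and $W_{y-h}$ is determined by the coins on which we conditioned. The strong law for martingales, applied in each class modulo $h$, gives
\[
\limsup_{N\to\infty}\frac1N\sum_{h<y\le N}W_y\le1.
\]
Almost surely this holds for all $F$ at once. Finally, if $F\subseteq A$ and $y\in B$, then $A$ misses $y-F$, so $W_y$ counts the $a\in F$ with $y\in B+a$.
\end{proof}

\subsection{Stability}

We use two standard results. Below, $m$ denotes the Haar probability measure on a compact abelian group $Z$. The first result describes correlations in terms of the Kronecker factor; see \cite[Chapter 4]{Fur}.

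\begin{lemma}\label{kronecker}
Let $\tau$ be an invertible ergodic transformation of a standard probability space $(X,\mu)$, and let $E\subseteq X$ be measurable. There are a compact metrisable abelian group $Z$, an element $\alpha$ generating a dense subgroup of $Z$, and a measurable $f:Z\to[0,1]$ with $\int f\,dm=\mu(E)$, such that the continuous function $\phi(z)=\int f(y)f(y+z)\,dm(y)$ satisfies
\[
\sum_{a\le N}\big|\mu(E\cap\tau^{-a}E)-\phi(a\alpha)\big|=o(N).
\]
\end{lemma}

\begin{lemma}[{Kneser \cite[Satz 1]{Kne}}]\label{kneser}
Let $S\subseteq Z$ be $\sigma$-compact, with $m(S-S)<2m(S)$. Then the stabiliser $K$ of $S-S$ is an open subgroup, and $m(S-S)=2m(S+K)-m(K)$.
\end{lemma}

\noindent In particular, if $Z$ is finite and $S-S$ has trivial stabiliser, then $|S-S|\ge2|S|-1$. Combining these two lemmas is a familiar way to study sets of integers; see for example \cite{Gri}.

\begin{lemma}\label{stability}
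Suppose that the conclusions of Lemma \ref{typical} hold and that $\ud(B)>\frac13$. Then there are $k\ge0$ and a set $T\subseteq\Z_{3k+2}$ of size $k+1$ such that $B\setminus\Lambda(T)$ has density zero.
\end{lemma}

\begin{proof}
Let $\beta=\ud(B)$, attained along a sequence $N_j$. Let $\tau$ be the shift on $\{0,1\}^{\Z}$, and let $E$ be the set of sequences with a $1$ in position $0$. Take a weak limit $\mu$ of the empirical measures of the first $N_j$ shifts of $1_B$. Then $\mu$ is invariant and $\mu(E)=\beta$. By Lemma \ref{typical}(ii), we have $\sum_{a\in A}\mu(E\cap\tau^{-a}E)\le1$. Replacing $\mu$ by a suitable ergodic component, we may assume that $\mu$ is ergodic, that $\mu(E)\ge\beta$, and that this sum is finite.

Apply Lemma \ref{kronecker}. It gives $\sum_{a\in A\cap[N]}\phi(a\alpha)=o(N)$. Since $\phi$ is a uniform limit of linear combinations of characters, Lemma \ref{typical}(i) yields
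\begin{equation}\label{small}
\sum_{x\in B\cap[N]}\phi(x\alpha)=o(N).
\end{equation}
The sequence $(x\alpha)$ is equidistributed in $Z$, and the set $\{\phi\le\varepsilon\}$ is closed. So \eqref{small} implies that $\beta\le m(\phi\le\varepsilon)$ for every $\varepsilon>0$. Hence $m(\phi>0)\le1-\beta$.

Let $S_0=\{f>0\}$, so that $m(S_0)\ge\beta$. Approximate identities converge in $L^1$, and hence almost everywhere along a subsequence. So there are neighbourhoods $O_n$ of $0$ and a $\sigma$-compact set $S\subseteq S_0$ with $m(S)=m(S_0)$ such that $m((S_0-y)\cap O_n)/m(O_n)\to1$ for all $y\in S$. If $y,y'\in S$, then $S_0-y$ and $S_0-y'$ overlap in positive measure, and so $\phi(y-y')>0$. Therefore
\[
m(S-S)\le1-\beta<2\beta\le2m(S).
\]

Let $K$ be the open subgroup given by Lemma \ref{kneser}. Identify $Z/K$ with $\Z_q$ so that $\alpha$ maps to $1$, and let $U$ be the image of $S$. Then $S-S$ is the full preimage of $U-U$, and $|U-U|=2|U|-1$. Put $T=\Z_q\setminus(U-U)$. On the compact set $S-S$, the function $\phi$ is bounded away from zero. So \eqref{small} shows that $B\setminus\Lambda(T)$ has density zero.

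Both $|U|$ and $|T|$ are at least $\beta q>q/3$, and hence at least $(q+1)/3$. As $2|U|+|T|=q+1$, they are both equal to $(q+1)/3$.
\end{proof}

\subsection{Proof of Theorem \ref{above}}

It remains to pass from approximate containment to exact containment.

\begin{proof}[Proof of Theorem \ref{above}]
Assume that $\ud(A)>\frac16$ and that the conclusions of Lemma \ref{typical} hold. Take $q=3k+2$ and $T$ from Lemma \ref{stability}. Choose a sequence $N_j$ along which $\ud(B)$ is attained and the relative density of $B$ in each class $t\in T$ converges, say to $\beta_t$. Then
\[
\sum_{t\in T}\beta_t>\frac q3=|T|-\frac13,
\]
so $\beta_t>\frac23$ for every $t\in T$. By Lemma \ref{typical}(i), $A$ has relative density $\beta_t/2>\frac13$ in the class $t$ along $N_j$.

Suppose that some $a\in A$ satisfies $a\equiv t'-t\pmod q$ with $t,t'\in T$. Since $A+a$ is disjoint from $B$, we get $\beta_{t'}\le1-\beta_t/2<\frac23$, a contradiction. So $A$ misses $\Lambda(T-T)$. As $A$ meets every class of $T$, the sets $T$ and $T-T$ are disjoint.

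Let $\Z_{q'}$ be the quotient of $\Z_q$ by the stabiliser of $T-T$, and let $T'$ be the image of $T$. Then $T'$ is disjoint from $T'-T'$, so it is sum-free. We have $|T'|>q'/3$, and $|T'-T'|\ge2|T'|-1$ by Lemma \ref{kneser}. It follows that $q'=3|T'|-1$ and that $T'-T'$ is the complement of $T'$. In particular $T'=-T'$, so $T'$ is complete, and $A\subseteq\Lambda(T')$.

No element of $\Lambda(T')$ lies in $A+A$, and so $A=\{x\in\Lambda(T'):\xi_x=1\}$. There are only countably many periodic sets. The strong law of large numbers therefore gives $d(A)=|T'|/(2q')$ almost surely.
\end{proof}

\section{Random sum-free sets with no density}\label{secmain}

We now turn to Theorem \ref{main}. The first step is to replace $A$ by a process that lives on a set of our choosing.

\subsection{A restricted process}

\begin{definition}
For $\Sigma\subseteq\N$, define $A_\Sigma$ by the rule that $x\in A_\Sigma$ if and only if $x\in\Sigma$, $\xi_x=1$ and $x\notin A_\Sigma+A_\Sigma$. Call $\Sigma$ \emph{sealed} if
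\[
\sum_{x\notin\Sigma}\Prob(x\notin A_\Sigma+A_\Sigma)<\infty.
\]
\end{definition}

The next lemma abstracts the idea behind the results of \cite{Cam87a,Cal,CC}.

\begin{lemma}\label{transfer}
Let $\Sigma$ be sealed, and let $\mathcal E$ be a Borel family of subsets of $\N$. If $\Prob(A_\Sigma\in\mathcal E)>0$, then $\Prob(A\in\mathcal E)>0$.
\end{lemma}

\begin{proof}
Choose $N$ so that the terms with $x>N$ in the series above sum to less than $\Prob(A_\Sigma\in\mathcal E)$. Then, with positive probability, $A_\Sigma\in\mathcal E$ and every $x>N$ outside $\Sigma$ lies in $A_\Sigma+A_\Sigma$. This event depends only on the coins in $\Sigma$. Independently, with probability at least $2^{-N}$, all coins in $[N]\setminus\Sigma$ are $0$. When both events occur, induction on $x$ shows that $A=A_\Sigma$.
\end{proof}

As a first application, we determine the spectrum.

\begin{proof}[Proof of Proposition \ref{spectrum}]
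By Theorems \ref{cameron} and \ref{above}, it suffices to find atoms arbitrarily close to each point of $[0,\frac16]$. Let $q=3k+2$ and $T=\{k+1,\dots,2k+1\}\subseteq\Z_q$, and fix $j\in[k]$ and $r\in\N$. For a large $N$, choose $F\subseteq(N,2N)$ consisting of $r$ integers from each of the classes $j,\dots,k$ modulo $q$. Put
\[
\Sigma=F\cup\{x\in\Lambda(T):x>4N\}.
\]
Up to the order of the summands, every Schur triple in $\Sigma$ has the form $(a,x,x+a)$ with $a\in F$ and $x\in\Lambda(T)$. In such a triple, the least positive residue of $x+a$ exceeds that of $x$ by at least $j$.

An element $x\in\Sigma\setminus F$ lies in $A_\Sigma$ if its coin is $1$ and the preceding $2N$ coins are $0$. Since $T$ is complete, each large $z\notin\Sigma$ has $\Omega(z)$ representations as a sum of two such elements for which all these blocks of coins are disjoint. So $\Prob(z\notin A_\Sigma+A_\Sigma)$ decays exponentially, and $\Sigma$ is sealed.

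Now condition on all coins in $F$ being $1$, so that $F\subseteq A_\Sigma$. For large $x$, whether $x\in A_\Sigma$ is a function of the coins in $[x-2kN,x]$, and this function depends only on $x$ modulo $q$. By the strong law for finitely dependent sequences, $d(A_\Sigma)$ is almost surely equal to a constant $\delta$.

The classes $k+1,\dots,k+j$ are unconstrained. For large $x$ in any other class of $T$, there are $r$ elements $a\in F$ with $x-a\equiv k+1$, and so $\Prob(x\in A_\Sigma)\le2^{-r}$. Hence
\[
\frac j{2q}\le\delta\le\frac j{2q}+2^{-r}.
\]
By Lemma \ref{transfer}, $\delta$ is an atom. The numbers $j/(2q)$ are dense in $[0,\frac16]$, and $r$ is arbitrary.
\end{proof}

\subsection{A model on seven fibres}

Following \cite{Gho}, a \emph{Schur embedding} is an injection $\pi$ such that $a+b=c$ if and only if $\pi(a)+\pi(b)=\pi(c)$. The next proposition embeds a given configuration in a cyclic group, and surrounds it with a set $R$ that blocks all the unwanted fibres.

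\begin{prop}\label{embed}
Let $P_0\subseteq\Z^r$ be finite and disjoint from $-P_0$. Then there are $\ell\in\N$, a Schur embedding $\pi:P_0\to\Z_\ell$ and a set $R\subseteq\Z_{5\ell}$ with the following properties, where $\Pi$ is the preimage of $\pi(P_0)$ in $\Z_{5\ell}$.
\begin{enumerate}[label=(\roman*)]
\item $R$ is disjoint from $\Pi$, and no Schur triple in $R\cup\Pi$ involves an element of $R$.
\item Every element of $\Z_{5\ell}$ outside $R\cup\Pi$ lies in $R+R$.
\end{enumerate}
\end{prop}

We postpone the proof to the next subsection, and describe the configuration that we need. Let $c_1,c_2,c_3$ be the standard basis of $\Z^3$, with indices read modulo $3$. Put $s_i=c_{i+1}-c_i$ and
\[
P_0=\{c_1,c_2,c_3,s_1,s_2,s_3,2c_1\}.
\]
This set is disjoint from $-P_0$. Up to the order of the summands, its only Schur triples are $(c_i,s_i,c_{i+1})$ for $i=1,2,3$, and $(c_1,c_1,2c_1)$.

Apply Proposition \ref{embed}, and let $C_i$, $S_i$ and $D$ be the sets of positive integers congruent modulo $\ell$ to $\pi(c_i)$, $\pi(s_i)$ and $\pi(2c_1)$ respectively. Let $\Sigma=\Lambda(R\cup\Pi)$, and write $A'=A_\Sigma$. By property (i), the process $A'$ has the following description.

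\begin{observation}\label{rules}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item An element $x$ of $\Lambda(R)\cup S_1\cup S_2\cup S_3$ lies in $A'$ if and only if $\xi_x=1$.
\item An element $x$ of $C_{i+1}$ lies in $A'$ if and only if $\xi_x=1$ and $\xi_{x-a}=0$ for every $a<x$ in $A'\cap C_i$. All these points $x-a$ lie in $S_i$.
\item An element $x$ of $D$ lies in $A'$ if and only if $\xi_x=1$ and $x$ is not a sum of two elements of $A'\cap C_1$.
\end{enumerate}
\end{observation}

By property (ii), each large $z\notin\Sigma$ is the sum of $\Omega(z)$ disjoint pairs from $\Lambda(R)$. By (a), these pairs lie in $A'$ independently with probability $\frac14$. So $\Sigma$ is sealed, and Lemma \ref{transfer} reduces Theorem \ref{main} to the following statement.

\begin{prop}\label{profile}
With positive probability, $A'$ has no logarithmic density.
\end{prop}

\subsection{Proof of Proposition \ref{embed}: blocking the other fibres}

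Most of $R$ will be symmetric, and a symmetric set whose sumset misses $P_0$ also has a sumset that misses $-P_0$. So we begin by dealing with the negatives separately.

\begin{lemma}\label{negatives}
There is a finite set $P=P_0\sqcup Q$ in some $\Z^{r'}\supseteq\Z^r$ such that $0\notin P$, no Schur triple in $P$ involves an element of $Q$, and $-P\subseteq Q+Q$.
\end{lemma}

\begin{proof}
For each $p\in P_0$, take three new basis vectors $u,v,w$ and put
\[
Q_p=\{u,\ -p-u,\ v,\ -u-v,\ w,\ p+u-w\}.
\]
Let $Q$ be the union of the sets $Q_p$. Each of the triples
\[
\{p,\ u,\ -p-u\},\qquad\{u,\ v,\ -u-v\},\qquad\{-p-u,\ w,\ p+u-w\}
\]
sums to zero. The first shows that $-p\in Q+Q$, and the other two show that $-Q_p\subseteq Q+Q$.

Suppose that a Schur triple in $P$ meets $Q_p$, and project onto the span of $u,v,w$. The elements of $Q_p$ have the distinct images $u,-u,v,-u-v,w,u-w$, and all other elements of $P$ map to $0$. So the projected equation is one of
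\[
x+0=x,\qquad u+(-u)=0,\qquad v+(-u-v)=-u,\qquad w+(u-w)=u.
\]
The first forces $0\in P$, the second forces $-p\in P_0$, and the last two force $p=0$. None of these is possible.
\end{proof}

Next, we build a set whose sumset has prescribed holes.

\begin{lemma}\label{colouring}
Let $n\in\N$, let $L>2n+1$ be prime, and let $M$ be a sufficiently large prime. For every $P\subseteq\Z_M\setminus\{0\}$ of size $n$, there is an odd function $\chi:\Z_M\to\Z_L$ whose graph $\Gamma$ satisfies
\[
\Gamma+\Gamma=\{(0,0)\}\cup\{(v,y):v\ne0\text{ and }(v,y)\notin(P\cup-P)\times\{0\}\}.
\]
\end{lemma}

\begin{proof}
Write $P^*=P\cup(-P)\cup\{0\}$. Call an odd function, defined on a symmetric set containing $0$, \emph{proper} if it takes different values at any two points that differ by an element of $P$. A proper function can always be extended to a further pair $\pm x$. Indeed, $\chi(x)$ only has to avoid $0$ and the values at the points $x\pm p$, which excludes at most $2n+1$ possibilities.

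Choose $\chi$ uniformly from the proper functions on all of $\Z_M$. As $\chi$ is odd, we have $\Gamma+\Gamma=\Gamma-\Gamma$. As $\chi$ is proper, this set is contained in the right-hand side, and it contains $(0,0)$.

Fix any other point $(v,y)$ of the right-hand side. Below, implied constants depend only on $n$ and $L$. For $x\in\Z_M$, let
\[
U_x=\{x,\ x+v,\ -x,\ -x-v\}+P^*.
\]
Discard the $O(1)$ values of $x$ for which one of $x$, $x+v$, $2x$, $2x+v$, $2x+2v$ lies in $P^*$. For every remaining $x$, any proper function can be altered on $U_x$ so that $\chi(x)=0$ and $\chi(x+v)=y$. To do this, erase the values on $U_x$, assign these two values and their negatives, and then extend. The four assignments are compatible with the values outside $U_x$, by the definition of $U_x$. They are compatible with each other, since $y\ne0$ if $v\in P^*$.

So, conditionally on the values outside $U_x$, we have $\chi(x+v)-\chi(x)=y$ with probability at least $L^{-|U_x|}=\Omega(1)$. We can choose $\Omega(M)$ values of $x$ for which the sets $U_x$ are disjoint. Hence $(v,y)\notin\Gamma-\Gamma$ with probability $e^{-\Omega(M)}$, and a union bound over the at most $ML$ points finishes the proof.
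\end{proof}

\begin{proof}[Proof of Proposition \ref{embed}]
Take $P=P_0\sqcup Q$ from Lemma \ref{negatives}, a prime $L>2|P|+5$, and a large prime $M>L$. There is a homomorphism $\Z^{r'}\to\Z_M$ that restricts to a Schur embedding of $P$: take $x\mapsto\sum_i x_ih^i$, with $h$ a fixed large integer. We may thus regard $P$ as a subset of $\Z_M\setminus\{0\}$ with the properties in Lemma \ref{negatives}. Let $\Gamma$ be given by Lemma \ref{colouring}.

Put $\ell=2ML$, and identify $\Z_{5\ell}$ with $\Z_2\times\Z_5\times\Z_M\times\Z_L$. For $X\subseteq\Z_M$, write $\widetilde X=\{0\}\times\Z_5\times X\times\{0\}$. Let $\pi(p)=(0,p,0)\in\Z_2\times\Z_M\times\Z_L$, so that $\Pi=\widetilde{P_0}$. Define $R=V\cup W\cup\widetilde Q$, where
\[
V=\{1\}\times\Z_5\times\Gamma,\qquad W=\{0\}\times\{1,-1\}\times\{0\}\times(\Z_L\setminus\{0\}).
\]
Clearly $R$ is disjoint from $\Pi$.

To check (i), consider a Schur triple in $V\cup W\cup\widetilde P$. By the first coordinate, either none or two of its entries lie in $V$. If two do, then the third lies in $V\pm V=\{0\}\times\Z_5\times(\Gamma+\Gamma)$, which misses both $W$ and $\widetilde P$. So none does. The $\Z_L$-coordinate rules out exactly one entry in $W$, the $\Z_M$-coordinate rules out exactly two, and the $\Z_5$-coordinate rules out three. Hence the triple lies in $\widetilde P$, and by Lemma \ref{negatives} it lies in $\Pi$.

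To check (ii), let $z=(e,j,v,y)$ lie outside $R\cup\Pi$. There are four cases.
\begin{itemize}
\item If $e=1$, then $y\ne\chi(v)$, and $z\in V+W$.
\item If $e=0$ and $(v,y)\in\Gamma+\Gamma$, then $z\in V+V$.
\item If $e=0$, $v=0$ and $y\ne0$, then $j\in\{0,2,-2\}$, and $z\in W+W$.
\item Otherwise $e=0$, $y=0$ and $v\in-P$, so that $z\in\widetilde Q+\widetilde Q$.\qedhere
\end{itemize}
\end{proof}

\subsection{The height profile}

It remains to prove Proposition \ref{profile}. We record how the three fibres $C_i$ are occupied up to each height.

\begin{definition}
The \emph{height profile} of $A'$ is the triple of functions $X_i(t)=|A'\cap C_i\cap[1,t]|$, for $i=1,2,3$ and real $t\ge1$.
\end{definition}

By Observation \ref{rules}(b), each element of $A'\cap C_i$ roughly halves the rate at which $C_{i+1}$ is filled. We will show that:
\begin{enumerate}[label=(\alph*)]
\item a crowded fibre freezes the next one for an exponentially long time, while a sparse frozen fibre lets the next one fill up, and
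\item the three fibres therefore take turns, and $D$ is shut off whenever it is the turn of $C_1$.
\end{enumerate}

Fix an integer $H$ that is sufficiently large in terms of $\ell$. To start the cycle, let $\mathcal I$ be the event that the coins in $[H]$ equal to $1$ are exactly those in $C_3$, and that all coins in $C_1\cap(H,2H]$ are $0$. This event has positive probability.

\begin{lemma}\label{estimates}
Conditionally on $\mathcal I$, with probability at least $\frac12$ the following hold for every $i$.
\begin{enumerate}[label=(\roman*)]
\item For every integer $t\ge H$ with $X_i(t)\ge4\log t$, the set $A'\cap C_{i+1}$ has no element in $(2t,2^{X_i(t)/2}]$.
\item For every integer $N\ge4H^2$ with $X_i(N)=X_i(\sqrt N)\le\frac1{10}\log N$, each $z\in[N^{3/4},N]$ with $z\equiv2\pi(c_{i+1})\pmod\ell$ is a sum of two elements of $A'\cap C_{i+1}$. In particular, $X_{i+1}(N)\ge N^{2/5}$.
\end{enumerate}
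\end{lemma}

\begin{proof}
For (i), condition also on the coins in $[t]$, and let $k=X_i(t)\ge4\log t$. For an element $x>2t$ of $C_{i+1}$ to lie in $A'$, a specified set of $k$ coins in $S_i\cap(t,\infty)$ must all be $0$. We have not conditioned on any of these coins. So (i) fails for this $t$ with probability at most $2^{k/2}2^{-k}\le t^{-2}$.

For (ii), let $t=\lfloor\sqrt N\rfloor\ge2H$, and condition on the coins in $[t]$. Let $F=A'\cap C_i\cap[t]$, and suppose that $k=|F|\le\frac1{10}\log N$. Fix $z$ as in the statement. For $x\in C_{i+1}$ with $2t<x<z/2$, let $E_x$ be the event that
\[
\xi_x=\xi_{z-x}=1\qquad\text{and}\qquad\xi_{x-a}=\xi_{z-x-a}=0\ \text{ for all }a\in F.
\]
These requirements are consistent, because $C_{i+1}$ and $S_i$ are disjoint. They involve at most $2k+2$ coins, all beyond $t$, so $\Prob(E_x)\ge\frac14N^{-1/5}$.

There are at least $N^{3/4}/(3\ell)$ choices of $x$, and each coin is involved in at most $2k+2$ of the events. We can therefore select at least $N^{3/4}/(3\ell(2k+2)^2)$ events with disjoint sets of coins. The probability that none of them occurs is at most $e^{-\sqrt N}$. If $E_x$ occurs and $X_i(N)=k$, then $x$ and $z-x$ lie in $A'$, by Observation \ref{rules}(b). Counting the values of $z$ gives $X_{i+1}(N)^2\ge N/(2\ell)$, which implies the last claim.

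The total failure probability is at most $3\sum_{t\ge H}t^{-2}+3\sum_{N\ge4H^2}Ne^{-\sqrt N}<\frac12$.
\end{proof}

From now on, assume that $\mathcal I$ and the conclusions of Lemma \ref{estimates} hold. The evolution of the profile is then governed by a deterministic induction.

\begin{definition}
An integer $t\ge4H^2$ is \emph{$i$-ready} if $X_i$ is constant on $[\sqrt t,2t]$, with value at most $\frac1{10}\log t$, and $X_{i-1}(t)\ge t^{1/60}$.
\end{definition}

\begin{lemma}\label{cycle}
The integer $4H^2$ is $1$-ready. Moreover, suppose that $t$ is $i$-ready, and put $b=X_{i-1}(2t)$ and $u=2^{\lfloor b/2\rfloor}$. Then $X_i$ is constant on $[\sqrt t,u]$, and $t'=2^{10b}$ is $(i-1)$-ready.
\end{lemma}

\begin{proof}
On $\mathcal I$, we have $X_3(H)\ge H/\ell-1$ and $X_1(2H)=0$. Lemma \ref{estimates}(i) at height $H$ gives $X_1(8H^2)=0$, and the first claim follows.

Now let $t$ be $i$-ready. Note that $b\ge X_{i-1}(t)\ge t^{1/60}$, so $u$ and $t'$ are much larger than $t$. Apply Lemma \ref{estimates}(i) to the fibre $C_{i-1}$, at heights $t$ and $2t$. It shows that $A'\cap C_i$ has no element in $(2t,4t]$ or in $(4t,u]$. So $X_i$ is constant on $[\sqrt t,u]$.

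Consequently, Lemma \ref{estimates}(ii) applies to every integer $N\in[t,u]$, and gives $X_{i+1}(N)\ge N^{2/5}$. By Lemma \ref{estimates}(i), the fibre $C_{i+2}=C_{i-1}$ then has no element of $A'$ in $(2N,2^{N^{2/5}/2}]$. As $N$ varies, these intervals cover $(2t,2^{u^{2/5}/2}]$. Since $b$ is large,
\[
u^{2/5}\ge2^{(b-1)/5}\ge\max(20b+2,\ 2^{b/6}).
\]
Hence $X_{i-1}$ is equal to $b=\frac1{10}\log t'$ throughout $[2t,2t']$, an interval which contains $[\sqrt{t'},2t']$. Also,
\[
X_{i-2}(t')\ge X_{i+1}(u)\ge2^{b/6}=(t')^{1/60}.
\]
So $t'$ is $(i-1)$-ready.
\end{proof}

\begin{proof}[Proof of Proposition \ref{profile}]
We continue to work on the event above, which has positive probability. Lemma \ref{cycle} gives arbitrarily large $i$-ready integers for each $i$. In particular, all three sets $A'\cap C_i$ are infinite.

We first show that $A'\setminus D$ has a density. Almost surely, for every finite $F\subseteq C_i$, the set of large $x\in C_{i+1}$ with $\xi_{x-a}=0$ for all $a\in F$ has density $2^{-|F|}/\ell$. Taking larger and larger $F\subseteq A'\cap C_i$, we see that $A'\cap C_{i+1}$ has density zero. By Observation \ref{rules}(a), the part of $A'$ in $\Lambda(R)\cup S_1\cup S_2\cup S_3$ almost surely has a density too.

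Now consider $A'\cap D$. Let $t$ be ready, with $u$ as in Lemma \ref{cycle}. As $b\ge t^{1/60}$, we have $\log t=o(\log u)$ as $t\to\infty$. So the integers up to $t$ make a negligible contribution to the logarithmic average at $u$.

Suppose that $t$ is $3$-ready. For $z\in D\cap[t,u]$, Lemma \ref{estimates}(ii) with $i=3$ and $N=z$ shows that $z$ is a sum of two elements of $A'\cap C_1$. So $A'\cap D$ misses $[t,u]$. Along these values of $u$, the logarithmic average of $A'\cap D$ tends to $0$.

Suppose instead that $t$ is $1$-ready. Then every element of $A'\cap C_1\cap[u]$ is at most $\sqrt t$. By Observation \ref{rules}(c), the set $A'\cap D$ agrees on $(t,u]$ with $\{x\in D:\xi_x=1\}$, which almost surely has density $1/(2\ell)$. Along these values of $u$, the logarithmic average of $A'\cap D$ tends to $1/(2\ell)$.

Thus the logarithmic averages of $A'$ have two limit points that differ by $1/(2\ell)$. This proves the proposition, and with it Theorem \ref{main}.
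\end{proof}

\end{document}
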